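\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An upper bound in Schneider's projection problem\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a centrally symmetric convex body in $\R^3$ with projection body $\Pi K$. Schneider (1982) asked for the maximum of $V(\Pi K)/V(K)^2$, and Brannen (1996) conjectured that it is $9$, the value for the octahedron. Recent work of Chen, Feng, Li, Xi and Xu yields the upper bound $12$. We lower the bound to $10.093$, as a special case of an inequality for mixed volumes of projection bodies. The proof compares the area by which a projection of $K$ falls short of a circumscribed parallelogram with the overlap of homothets of the polar body of $K$. The conjectured value $9$ is not reached.
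\end{abstract}

\section{Introduction}

For a convex body $K$ (a compact convex set with interior points) in $\R^3$, let $V(K)$ be its volume and let $\Pi K$ be its projection body. The support function of $\Pi K$ at a unit vector $u$ is the area of the orthogonal projection of $K$ to $u^\perp$. The quotient $V(\Pi K)/V(K)^2$ is affine invariant. In connection with random hyperplanes, R.~Schneider \cite{Sch82} raised the problem of finding its maximum over the centrally symmetric bodies, and he conjectured that the cube, with value $8$, is extremal. N.~S.~Brannen \cite{Bra96} disproved this and proposed the octahedron instead. Thus his conjecture states that
\begin{equation}\label{Brannen}
V(\Pi K)\le 9\,V(K)^2
\end{equation}
for all centrally symmetric convex bodies $K\subset\R^3$.

C.~Saroglou \cite{Sar11} determined the maximum within the classes of zonoids and of double cones. For arbitrary symmetric bodies, E.~Lutwak, D.~Yang and G.~Zhang \cite{LYZ01} obtained an estimate in every dimension, which in $\R^3$ gives the constant $12\sqrt2$. A better constant follows from the solution of the corresponding problem without symmetry.

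\begin{theorem}[Chen, Feng, Li, Xi, Xu (2026)]\label{known}
Every convex body $K\subset\R^3$ satisfies $V(\Pi K)\le 18\,V(K)^2$. If $K$ is centrally symmetric, then
\begin{equation}\label{twelve}
V(\Pi K)\le 12\,V(K)^2.
\end{equation}
\end{theorem}

The first assertion is proved in \cite{CFLXX}, and Y.~Feng, S.~Hu, W.~Liu and L.~Xu \cite{FHLX} showed that only tetrahedra give equality. The second assertion can be read off from the same proof. As recalled in \cite[Section~2]{FHLX}, one has $V(\Pi K)=b/3+c$ and $c\le 9V(K)^2$, where $b$ and $c$ are multiples of mixed volumes in $\R^6$ and coincide if $K$ is symmetric.

We remove more than three fifths of the gap between \eqref{Brannen} and \eqref{twelve}. The argument applies to two independent bodies, and we state the result in this form, writing $V(\cdot,\cdot,\cdot)$ for the mixed volume.

\begin{theorem}\label{main}
If $K,M\subset\R^3$ are convex bodies and $K$ is centrally symmetric, then
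$$
V(\Pi K,\Pi M,\Pi M)\le c_0\,V(K,M,M)^2,
\qquad c_0=\frac{1804-300\sqrt3\,\pi}{17}=10.0929\ldots
$$
\end{theorem}

\begin{corollary}\label{cor}
Every centrally symmetric convex body $K\subset\R^3$ satisfies
$$
V(\Pi K)<10.093\,V(K)^2.
$$
\end{corollary}

The maximum in Schneider's problem therefore lies in $[9,10.093)$. This is a partial result: we neither prove nor disprove \eqref{Brannen}.

The proof starts from the observation that two non-parallel facets of a symmetric polytope $K$, together with their opposites, determine a parallelogram circumscribed about a projection of $K$. The quotient $V(\Pi K)/(12V(K)^2)$ is the mean proportion of this parallelogram which the projection fills. This explains \eqref{twelve}, and it shows that we have to bound the mean area of the missing corners from below. The role of pairs of facets also appears in \cite[Section~3]{FHLX}, where the case $c=9V(K)^2$ is characterized. In Section~\ref{secnotation}, we express the area of a corner as an integral $\delta(y,y')$, where $y,y'$ are boundary points of the polar body $L$ of $K$. Section~\ref{secaux} estimates $\delta(y,y')$ in terms of the chords of a planar section of $L$. The main step is Proposition~\ref{overlap}, which shows that $\delta(y,y')$ dominates a weighted mean of the volumes of the sets $(y+\lambda L)\cap(y'+\lambda L)$, $0<\lambda<1$. Finally, the homothets $y+\lambda L$ all lie in one shell, so they have to overlap on average. This last step, in Section~\ref{secproof}, is a weighted form of the volume argument which L.~Danzer and B.~Gr\"unbaum \cite{DG62} introduced for antipodal sets.

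\section{Notation and areas of projections}\label{secnotation}

We refer to \cite{Sch14} for the standard facts used below. The support function of a compact convex set $C$ is denoted by $h_C$, and $A(\cdot)$ stands for area. We put $a_+=\max\{a,0\}$.

Both sides of the inequality in Theorem~\ref{main} are continuous and translation invariant in $K$ and $M$. Hence we assume throughout that $K$ and $M$ are polytopes and that $K=-K$. We write
$$
\|z\|=h_K(z),\qquad L=\{z\in\R^3:\|z\|\le1\},
$$
so that $\|\cdot\|$ is the norm whose unit ball is the polar polytope $L$ of $K$.

Let $a_1,\ldots,a_n$ be the exterior normals of the facets of $M$, with Euclidean lengths equal to the areas of the facets. Then $\Pi M$ is the sum of the segments $[-a_i/2,a_i/2]$, and the usual formulas for mixed volumes give
\begin{equation}\label{mixed}
V(K,M,M)=\frac13\sum_{i=1}^n\|a_i\|,\qquad
V(\Pi K,\Pi M,\Pi M)=\frac13\sum_{i,j=1}^nh_{\Pi K}(a_i\times a_j).
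\end{equation}

With two points $y,y'\in\partial L$ we associate
$$
e=\frac{y-y'}2,\qquad m=\frac{y+y'}2,\qquad N(\tau)=\|e+\tau m\|\quad\text{for }\tau\in[-1,1].
$$
The function $N$ is convex and piecewise linear, and $N(\pm1)=1$. We define
\begin{equation}\label{delta}
\delta(y,y')=\frac12\int_{-1}^1N'(\tau)^2\,d\tau.
\end{equation}
Note that $\delta(y,y)=1$, $\delta(y,-y)=0$ and $\delta(-y,-y')=\delta(y,y')$.

\begin{lemma}\label{corners}
If $y,y'\in\partial L$, then
$$
h_{\Pi K}(y\times y')=4\bigl(1-\delta(y,y')-\delta(y,-y')\bigr).
$$
\end{lemma}

\begin{proof}
For $y'=\pm y$, both sides vanish. Otherwise,
$$
P=\{(\langle x,e\rangle,\langle x,m\rangle):x\in K\}
$$
is an origin-symmetric polygon with
$$
h_P(\alpha,\beta)=\|\alpha e+\beta m\|,\qquad A(P)=h_{\Pi K}(e\times m)=\tfrac12h_{\Pi K}(y\times y').
$$
We use Minkowski's formula, according to which $A(P)$ is the sum, over one side from each pair of opposite sides, of the length of the side times the distance of its line from the origin. If a side has exterior normal $(\pm1,\tau)$ and the second coordinates of its endpoints differ by $d$, then this product is $h_P(\pm1,\tau)\,d$.

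Where $N$ is differentiable, the vertex of $P$ with exterior normal $(1,\tau)$ has second coordinate $N'(\tau)$. Hence the sides with normals $(1,\tau)$, $|\tau|<1$, contribute
$$
\int_{(-1,1)}N\,dN'=N'(1)-N'(-1)-2\delta(y,y'),
$$
where the derivatives at $\pm1$ are taken from within the interval. The function $\widetilde N(\tau)=h_P(\tau,1)$ is the one associated with $y$ and $-y'$. So the sides with normals $(\tau,1)$, $|\tau|<1$, contribute
$$
\widetilde N'(1)-\widetilde N'(-1)-2\delta(y,-y').
$$
The remaining, possibly degenerate, sides have the normals $(1,1)$ and $(-1,1)$. Since $h_P(\pm1,1)=1$, they contribute $1-N'(1)-\widetilde N'(1)$ and $1+N'(-1)+\widetilde N'(-1)$. The four terms add up to $A(P)=2-2\delta(y,y')-2\delta(y,-y')$.
\end{proof}

\section{An auxiliary result for planar sections}\label{secaux}

In this section, we fix $y,y'\in\partial L$ such that $r=\|e\|$ satisfies $0<r<1$, and we set $c=1-r$. Then $e$ and $m$ are linearly independent. Let $H$ be a plane through the origin which contains $m$ but not $e$, and let $L_H$ be the projection of $L$ to $H$ along $e$.

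The chord of $L$ through the origin in direction $e$ is $[-e/r,e/r]$. For $x\in L_H$, let $v(x)$ be the length of the chord $L\cap(x+\R e)$ divided by the length of this central chord. The function $v$ is continuous, even and concave, with maximum $v(0)=1$. As $[y,y']=[m-e,m+e]\subset L$, we have $v(m)\ge r$. Therefore
$$
\sigma(t)=\frac{1-v(tm)}{c},\qquad t\in[0,1],
$$
is a convex function with $0\le\sigma(t)\le t$. For a function $f$ on $[0,1]$, we abbreviate
$$
E[f]=\int_0^1f(t)\,2(1-t)\,dt,
$$
so that $E[1]=1$, $E[t]=\frac13$ and $E[t^2]=\frac16$. The deviation of $\sigma$ from the function $t$ is measured by
$$
\gamma=E[t-\sigma]\ge0.
$$

\begin{lemma}\label{section}
With the above notation, $\delta(y,y')\ge c^2$ and
\begin{equation}\label{deltalower}
\frac{\delta(y,y')}{c^2}\ge 1+r\left(\frac34(3+r)\gamma-\frac15\right).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,1)$, the point $tm$ is interior to $L$. Define $v_+(t),v_-(t)>0$ by $tm\pm v_\pm(t)e/r\in\partial L$, and put $g_\pm=E[v_\pm-1+ct]$. Since $v(tm)=\frac12(v_+(t)+v_-(t))$, we have
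\begin{equation}\label{gpm}
\tfrac12(g_++g_-)=c\gamma.
\end{equation}

We first treat the part $\tau\in(0,1]$ of the integral \eqref{delta}. Consider
$$
q(\tau)=\frac{N(\tau)-r}{\tau},\qquad \xi(\tau)=\frac{\tau}{N(\tau)}=\frac1{\|m+e/\tau\|}.
$$
Both functions are Lipschitz. As $N$ is convex and piecewise linear with $N(0)=r$, the function $q$ is constant near $0$ and non-decreasing, and $q(1)=c$. The convex function $u\mapsto\|m+ue\|$ takes the value $1$ at $u=\pm1$, so it is non-decreasing for $u\ge1$. Hence $\xi$ is non-decreasing and runs from $0$ to $1$.

From $N'=q+\tau q'$ we get $(N')^2=(\tau q^2)'+\tau^2(q')^2$, and thus
\begin{equation}\label{hardy}
\int_0^1(N')^2\,d\tau=c^2+\int_0^1\tau^2(q')^2\,d\tau.
\end{equation}
The point $\xi m+e/N$ lies in $\partial L$, which shows that $v_+(\xi)=r/N=1-q\xi$ whenever $\xi<1$. We substitute $t=\xi(\tau)$ in the definition of $g_+$ and integrate by parts. With $w(\xi)=\xi^2-\frac23\xi^3\in[0,\frac13]$, this yields
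\begin{equation}\label{gplus}
g_+=\int_0^12\xi(1-\xi)(c-q)\,\xi'\,d\tau=\int_0^1w(\xi)\,q'\,d\tau.
\end{equation}

Differentiation of $1/\xi=r/\tau+q$ gives $r/\tau^2=\xi'/\xi^2+q'$. For every real $p$, it follows that
$$
\frac{\tau^2(q')^2}{r}\ge 2pq'-p^2\frac{r}{\tau^2}=p(2-p)\,q'-\frac{p^2}{\xi^2}\,\xi'.
$$
We choose $p=\frac32c\,w(\xi)$. Then $0\le p\le c/2$, and hence
$$
p(2-p)\ge\frac34c(3+r)\,w(\xi),\qquad
\int_0^1\frac{p^2}{\xi^2}\,\xi'\,d\tau=\frac94c^2\int_0^1t^2\Bigl(1-\frac23t\Bigr)^2dt=\frac{c^2}5.
$$
In view of $q'\ge0$, we conclude from \eqref{hardy} and \eqref{gplus} that
$$
\int_0^1(N')^2\,d\tau\ge c^2+r\left(\frac34c(3+r)\,g_+-\frac{c^2}5\right)_+.
$$
Replacing $m$ by $-m$ and using $L=-L$, we obtain the same estimate for the integral over $[-1,0]$, with $g_-$ in place of $g_+$. By \eqref{gpm}, the mean of the two estimates implies both assertions.
\end{proof}

We will also need two elementary claims. The first one controls the second moment of $\sigma$.

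\begin{claim}\label{moments}
We have $E[1-\sigma]=\frac23+\gamma$ and $E[\sigma(1-\sigma)]\ge\frac16-\frac34\gamma$.
\end{claim}

\begin{proof}
The equality follows from $E[\sigma]=\frac13-\gamma$. The function $b(t)=t-\sigma(t)$ is concave and non-negative on $[0,1]$, so $b(t)/(1-t)$ is non-decreasing on $[0,1)$. Together with $\int_0^1(t-\frac14)(1-t)^2\,dt=0$, this gives $E[(t-\frac14)b]\ge0$. Consequently,
$$
E[\sigma^2]\le E[t\sigma]=\frac16-E[tb]\le\frac16-\frac\gamma4,
$$
and the inequality follows.
\end{proof}

The second claim passes from one planar section to all of $L$. Let
$$
D=\{x\in L_H:v(x)\ge r\},\qquad s(x)=\frac{1-v(x)}c\in[0,1]\quad\text{for }x\in D.
$$
The set $D$ is compact, convex and origin-symmetric, it has positive area, and it contains $m$. Moreover, $s(tm)=\sigma(t)$ for $t\in[0,1]$.

\begin{claim}\label{domination}
If $f$ is continuous and non-increasing on $[0,1]$, then
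$$
\frac1{A(D)}\int_Df(s(x))\,dx\le E[f(\sigma)].
$$
\end{claim}

\begin{proof}
By the layer cake formula, it is enough to prove the inequality for the indicator function of $[0,a]$, where $a\in[0,1]$. If $D_a=\{x\in D:s(x)\le a\}$ and $\rho=\max\{t\in[0,1]:\sigma(t)\le a\}$, then the inequality to be shown is
\begin{equation}\label{level}
A(D_a)\le\bigl(1-(1-\rho)^2\bigr)A(D).
\end{equation}
This is clear for $\rho=1$. Otherwise, let $\rho<t<1$. The set $D_a$ is compact, convex and origin-symmetric, and it does not contain $tm$. Hence there is a linear functional $\ell$ on $H$ with $\ell(m)=1$ and $|\ell|<t$ on $D_a$. The set
$$
tm+(1-t)\bigl(D\cap\{\ell\ge0\}\bigr)
$$
lies in $D\cap\{\ell\ge t\}$ and has area $(1-t)^2A(D)/2$. This set and its reflection in the origin are disjoint subsets of $D\setminus D_a$. Letting $t$ tend to $\rho$, we obtain \eqref{level}.
\end{proof}

\section{Overlap of two homothets}\label{secoverlap}

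For $y,y'\in\partial L$, we define the mean overlap
$$
G(y,y')=\frac3{V(L)}\int_0^1V\bigl((y+\lambda L)\cap(y'+\lambda L)\bigr)\,\frac{d\lambda}\lambda.
$$
It is normalized so that $G(y,y)=1=\delta(y,y)$.

\begin{prop}\label{overlap}
If $y,y'\in\partial L$, then
$$
G(y,y')\le\frac{51}{50}\,\delta(y,y').
$$
\end{prop}

\begin{proof}
If $\|e\|=0$, then $y=y'$, and if $\|e\|=1$, then $G(y,y')=0$. So we may assume that $0<r=\|e\|<1$, and we use the notation of Section~\ref{secaux}. Put
$$
\kappa=\frac{51}{50}\cdot\frac{\delta(y,y')}{c^2}.
$$
We have to show that $G(y,y')\le\kappa c^2$. There are three steps. In Step~1, we write the overlap as an integral over the chords parallel to $e$. Step~2 reduces the assertion to the chords in the plane spanned by $y$ and $y'$, and Step~3 treats these by means of Lemma~\ref{section}.

\medskip
\noindent{\bf Step 1} {\it It suffices to show that $\int_Df(s(x))\,dx\le0$, where}
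$$
f(s)=\Psi(s)-\kappa(1-cs),\qquad \Psi(s)=\tfrac12(1-s)\bigl(2+r-r(1+2r)s\bigr).
$$

We normalize the area measure on $H$ so that $V(L)=\int_{L_H}v(x)\,dx$. The length of $y-y'=2e$ is $r$ times that of the central chord, and hence
$$
V\bigl((y+\lambda L)\cap(y'+\lambda L)\bigr)=\lambda^3\int_{L_H}\Bigl(v(x)-\frac r\lambda\Bigr)_+dx.
$$
Integration with respect to $\lambda$ gives
$$
V(L)\,G(y,y')=\int_D\Phi(v(x))\,dx,\qquad \Phi(v)=v-\frac{3r}2+\frac{r^3}{2v^2}.
$$
As functions of $s\in[0,1]$, both $\Phi(1-cs)$ and $c^2\Psi(s)$ have the value $c^2(2+r)/2$ and the derivative $-c^2(1+r+r^2)$ at $s=0$, and both vanish at $s=1$. In the power series of $\Phi(1-cs)$, which converges on $[0,1]$, the coefficients of $s^k$ with $k\ge2$ are positive. Replacing each of these powers by $s^2$ therefore produces a quadratic majorant, and this majorant is $c^2\Psi(s)$. Since $V(L)\ge\int_D(1-cs(x))\,dx$, we arrive at
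$$
V(L)\bigl(G(y,y')-\kappa c^2\bigr)\le c^2\int_Df(s(x))\,dx.
$$

\medskip
\noindent{\bf Step 2} {\it It suffices to show that $E[f(\sigma)]\le0$.}

\medskip
If $\kappa\ge1+r$, then
$$
\Psi(s)\le\frac{2+r}2(1-s)\le\kappa(1-cs)\quad\text{for }s\in[0,1].
$$
Thus $f\le0$, and the proposition follows from Step~1. If $\kappa<1+r$, then $f$ is convex and
$$
f'(1)=-(1-r^2)+\kappa c=c(\kappa-1-r)<0.
$$
In this case $f$ is decreasing on $[0,1]$, and Claim~\ref{domination} applies.

\medskip
\noindent{\bf Step 3} {\it We have $E[f(\sigma)]<0$.}

\medskip
Let
$$
\bar v=E[1-c\sigma]=\frac{2+r}3+c\gamma.
$$
By Claim~\ref{moments},
\begin{align}
E[\Psi(\sigma)]&\le\frac{2+r}2\left(\frac23+\gamma\right)-\frac{r(1+2r)}2\left(\frac16-\frac34\gamma\right)\nonumber\\
&=\bar v+r\left(\frac{15+6r}8\,\gamma-\frac{1+2r}{12}\right).\label{Psi}
\end{align}
The two estimates of Lemma~\ref{section} combine to
\begin{equation}\label{kappa}
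\kappa\ge1+r\left(\frac34(3+r)\gamma-\frac15\right)+\frac1{50}.
\end{equation}
From \eqref{Psi} and \eqref{kappa}, we get
$$
-E[f(\sigma)]=\kappa\bar v-E[\Psi(\sigma)]\ge r\Delta+\frac{\bar v}{50},
$$
where
\begin{align*}
\Delta&=\bar v\left(\frac34(3+r)\gamma-\frac15\right)-\frac{15+6r}8\,\gamma+\frac{1+2r}{12}\\
&=\frac{2r-1}{20}+\frac{10r^2+28r-23}{40}\,\gamma+\frac34c(3+r)\gamma^2.
\end{align*}
As $\gamma\ge0$ and $10r^2+28r-23\ge-24c$, we have
$$
\Delta\ge\frac{2r-1}{20}+c\left(\frac94\gamma^2-\frac35\gamma\right)\ge\frac{2r-1}{20}-\frac c{25}=\frac{14r-9}{100}.
$$
Using also $\bar v\ge(2+r)/3$, we conclude that
$$
-E[f(\sigma)]\ge\frac{r(14r-9)}{100}+\frac{2+r}{150}=\frac{42r^2-25r+4}{300}.
$$
The numerator has discriminant $625-672<0$, so it is positive. This finishes Step~3 and the proof of the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

It remains to bound the average of $G$ from below. Danzer and Gr\"unbaum \cite{DG62} bounded the size of an antipodal set by packing translates of its convex hull into a homothet of twice the size. The next lemma applies their idea to smaller homothets which are allowed to overlap.

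\begin{lemma}\label{shell}
If $\mu$ is a probability measure on $\partial L$, then
$$
\iint G(y,y')\,d\mu(y)\,d\mu(y')\ge\frac{3\sqrt3\,\pi}4-4.
$$
\end{lemma}

\begin{proof}
For $\lambda\in(0,1)$, let $F_\lambda(z)=\mu(\{y:z\in y+\lambda L\})$. This function has integral $\lambda^3V(L)$. It vanishes outside the shell $\{z:1-\lambda\le\|z\|\le1+\lambda\}$, whose volume is $(6\lambda+2\lambda^3)V(L)$. By Fubini's theorem and the Cauchy--Schwarz inequality,
$$
\iint V\bigl((y+\lambda L)\cap(y'+\lambda L)\bigr)\,d\mu(y)\,d\mu(y')=\int_{\R^3}F_\lambda(z)^2\,dz\ge\frac{\lambda^5}{2(3+\lambda^2)}\,V(L).
$$
Hence the average of $G$ is at least
$$
\frac32\int_0^1\frac{\lambda^4}{3+\lambda^2}\,d\lambda=\frac32\left(\frac13-3+\frac{\sqrt3\,\pi}2\right)=\frac{3\sqrt3\,\pi}4-4,
$$
as asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As explained in Section~\ref{secnotation}, we may assume that $K$ and $M$ are polytopes and that $K=-K$. For $i=1,\ldots,n$, put
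$$
y_i=\frac{a_i}{\|a_i\|}\in\partial L,\qquad p_i=\frac{\|a_i\|}{3V(K,M,M)}.
$$
By \eqref{mixed}, the numbers $p_i$ add up to $1$. We obtain a probability measure $\mu$ on $\partial L$ by placing, for each $i$, the mass $p_i/2$ at both $y_i$ and $-y_i$. Now \eqref{mixed} and Lemma~\ref{corners} show that
\begin{align*}
\frac{V(\Pi K,\Pi M,\Pi M)}{V(K,M,M)^2}
&=12\sum_{i,j=1}^np_ip_j\bigl(1-\delta(y_i,y_j)-\delta(y_i,-y_j)\bigr)\\
&=12-24\iint\delta(y,y')\,d\mu(y)\,d\mu(y').
\end{align*}
By Proposition~\ref{overlap} and Lemma~\ref{shell}, the last expression is at most
$$
12-24\cdot\frac{50}{51}\left(\frac{3\sqrt3\,\pi}4-4\right)=\frac{1804-300\sqrt3\,\pi}{17}=c_0.
$$
This proves the theorem, and the choice $M=K$ gives Corollary~\ref{cor}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bra96} N.~S.~Brannen: Volumes of projection bodies. Mathematika 43 (1996), 255--264.

\bibitem{CFLXX} Chen, Feng, Li, Xi, Xu: Preprint (2026), Theorem~1.2 and Section~5; quoted here from \cite[Sections~1 and~2]{FHLX}.

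\bibitem{DG62} L.~Danzer, B.~Gr\"unbaum: \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee. Math. Z. 79 (1962), 95--99.

\bibitem{FHLX} Y.~Feng, S.~Hu, W.~Liu, L.~Xu: On the reverse projection inequality. arXiv:2610.13953 (2026).

\bibitem{LYZ01} E.~Lutwak, D.~Yang, G.~Zhang: A new affine invariant for polytopes and Schneider's projection problem. Trans. Amer. Math. Soc. 353 (2001), 1767--1779.

\bibitem{Sar11} C.~Saroglou: Volumes of projection bodies of some classes of convex bodies. Mathematika 57 (2011), 329--353.

\bibitem{Sch82} R.~Schneider: Random hyperplanes meeting a convex body. Z. Wahrsch. Verw. Gebiete 61 (1982), 379--387.

\bibitem{Sch14} R.~Schneider: Convex Bodies: The Brunn--Minkowski Theory. Second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
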